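# A short proof of the Finster–Reintjes theorem on the fermionic signature operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Reintjes construct the fermionic projector in space-times of infinite lifetime from a representation theorem for the space-time inner product. We give a short proof of that theorem which uses no spectral theory and no partition of unity. A flux identity then shows that the boundedness hypothesis of the theorem always holds, with constant 1. Hence the weak and strong mass oscillation properties are equivalent. The same identity gives a short proof of their theorem on de Sitter space-time, without the restriction to finitely many spatial modes.

## 1. Setting and results

### 1.1 Setting

We use the setting of [FR]. Let $M$ be a globally hyperbolic spin manifold of dimension at least two, with indefinite spin scalar product $\prec\cdot|\cdot\succ$. Let $\mathcal D=i\gamma^j\nabla_j+\mathcal B$, where $\mathcal B$ is a smooth symmetric potential.

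By [BS], $M=\mathbb R\times N$, where each $N_t=\{t\}\times N$ is a smooth spacelike Cauchy surface. Its future unit normal $\nu$ gives a positive scalar product
$$\langle\chi,\chi'\rangle_t=\int_{N_t}\prec\chi\,|\,\gamma(\nu)\chi'\succ ,$$
with norm $|\cdot|_t$. On smooth, spatially compact solutions of $\mathcal D\psi_m=m\psi_m$, the product $(\psi_m|\phi_m)=2\pi\langle\psi_m,\phi_m\rangle_t$ is independent of $t$. The completion is a Hilbert space $\mathcal H_m$. Taking Cauchy data identifies it with the space $L^2(N_0)$ of square integrable spinors.

Let $I$ be a bounded open interval. A *family* $\psi=(\psi_m)_{m\in I}$ consists of solutions whose Cauchy data are smooth and compactly supported on $N_0\times I$. By the standard theory of the Cauchy problem, $\psi$ is smooth on $M\times I$ and has compact support in each set $[t_0,t_1]\times N\times I$. Put
$$\|\psi\|^2=\int_I\|\psi_m\|^2\,dm,\qquad (T\psi)_m=m\psi_m,\qquad \mathfrak p\psi=\int_I\psi_m\,dm .$$

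A *domain* is a vector space $\mathcal H^\infty$ of families such that

- $\mathcal H^\infty$ is invariant under multiplication by $C^\infty(I)$, and
- $\{\psi_m:\psi\in\mathcal H^\infty\}$ is dense in $\mathcal H_m$ for every $m\in I$.

The object of study is the Hermitian form
$$b(\psi,\phi)=\int_M\prec\mathfrak p\psi\,|\,\mathfrak p\phi\succ .$$
We say that $b$ *is defined* on $\mathcal H^\infty$ if the integrand lies in $L^1(M)$ for all $\psi,\phi\in\mathcal H^\infty$. This is implicit in each of the three conditions below; see [DFMR, §2.2].

### 1.2 The theorem and its known proof

**Theorem 1** ([FR, Theorem 4.2]). *Let $b$ be defined on a domain $\mathcal H^\infty$, and let $c>0$. The following statements, each required for all $\psi,\phi\in\mathcal H^\infty$, are equivalent.*

**(i)** *The strong mass oscillation property holds:*
$$|b(\psi,\phi)|\le c\int_I\|\psi_m\|\,\|\phi_m\|\,dm .$$

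**(ii)** *$|b(\psi,\phi)|\le c\,\|\psi\|\,\|\phi\|$ and $b(T\psi,\phi)=b(\psi,T\phi)$.*

**(iii)** *There are operators $S_m$ on $\mathcal H_m$, independent of $\psi,\phi$, with $\|S_m\|\le c$ and*
$$b(\psi,\phi)=\int_I(\psi_m|S_m\phi_m)\,dm. \tag{1}$$

In [FR] the constant is allowed to differ between the statements. The operator $S_m$ is the *fermionic signature operator*. Its negative spectral subspace defines the fermionic projector.

The proof in [FR] runs (iii)⇒(i)⇒(ii)⇒(iii) and has two substantial steps. For (i)⇒(ii), it estimates a double sum over a partition of unity whose mesh tends to zero. For (ii)⇒(iii), it represents $b$ by an operator $S$ on the completed space of families and forms the joint spectral measure of $S$ and $T$. It then proves absolute continuity and applies the Radon–Nikodym and Riesz theorems.

The textbook account [FKT, Ch. 15] retains the partition-of-unity argument. Later papers [FMR, DM, FR2, DFMR] quote the result from [FR]. I know of no simpler published proof. Abstractly, (ii)⇒(iii) is a version of von Neumann's theorem on decomposable operators [RS, §XIII.16]. That theorem contains the difficulty, so we do not use it.

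### 1.3 What is new

**A simpler proof of Theorem 1 (§2).** We run the cycle in the opposite direction. Then (iii)⇒(ii) is immediate, (ii)⇒(i) follows from one rescaling, and (i)⇒(iii) follows from scalar $L^1$–$L^\infty$ duality and the Riesz theorem. The partition of unity, the completed space, the operator $S$ and the spectral measure all disappear.

**A stronger theorem (§3).** The *weak mass oscillation property* [FR, Definition 3.2] requires that $b$ be defined, that $|b(\psi,\phi)|\le c(\psi)\|\phi\|$, and that $b(T\psi,\phi)=b(\psi,T\phi)$. The passage from the weak to the strong property has been made separately in particular settings [FR, §§5–6], [FMR, Theorem 4.3]. To my knowledge the following is new.

**Theorem 2.** *Whenever $b$ is defined, $|b(\psi,\phi)|\le\|\psi\|\,\|\phi\|$. Hence the identity $b(T\psi,\phi)=b(\psi,T\phi)$ alone implies (i)–(iii) with $c=1$. In particular, the weak and strong mass oscillation properties are equivalent.*

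The Friedrichs extension constructed in [FR, §3] is therefore never needed.

**Shorter proofs for the two examples (§4).** The other principal results of [FR] are Theorem 6.1 on de Sitter space-time and Theorem 5.1 on ultrastatic space-times.

The original de Sitter proof uses separation into modes, Grönwall estimates, smoothness of scattering data in the mass, the weak property, a partition of unity and principal-value integrals. We use one estimate and the flux identity, and we allow all families and all bounded intervals.

In the ultrastatic case we keep the Plancherel computation of [FR, §5.2]. The new observation is that it also proves convergence, so the estimates of [FR, §5.1] can be dropped.

**A correction (Appendix).** A separate statement, [FR, Proposition 4.4], asserts that the $S_m$ can always be chosen with matrix elements continuous in $m$. This is false in general, and we give a counterexample. We prove the uniqueness assertions of that proposition, and we prove continuity in both examples.

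## 2. Proof of Theorem 1

**(iii)⇒(ii).** Apply the Cauchy–Schwarz inequality to (1), and note that $m$ is real.

**(ii)⇒(i).** By (ii),
$$b(\eta\psi,\phi)=b(\psi,\eta\phi)$$
for real polynomials $\eta(m)$. The identity extends to all real $\eta\in C^\infty(I)$: approximate $\eta$ uniformly by polynomials on a compact interval containing the $m$-supports of $\psi$ and $\phi$, and use the bound in (ii).

For $\varepsilon>0$, define smooth positive functions on $I$ by
$$x=(\|\psi_m\|^2+\varepsilon)^{1/2},\qquad y=(\|\phi_m\|^2+\varepsilon)^{1/2},\qquad \eta=(y/x)^{1/2}.$$
Both $\|\eta\psi\|^2$ and $\|\eta^{-1}\phi\|^2$ are at most $\int_I xy\,dm$. Therefore
$$|b(\psi,\phi)|=|b(\eta\psi,\eta^{-1}\phi)|\le c\int_I xy\,dm .$$
Let $\varepsilon\to0$.

**(i)⇒(iii).** Fix $\psi,\phi$ and put $w(m)=c\|\psi_m\|\|\phi_m\|$. By (i), $|b(\psi,\eta\phi)|\le\int_I|\eta|\,w\,dm$ for $\eta\in C_0^\infty(I)$. The dual of $L^1(w\,dm)$ is $L^\infty(w\,dm)$, so there is a measurable function $f_{\psi\phi}$ with
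$$b(\psi,\eta\phi)=\int_I\eta\,f_{\psi\phi}\,dm,\qquad |f_{\psi\phi}(m)|\le c\,\|\psi_m\|\,\|\phi_m\| . \tag{2}$$
The first formula determines $f_{\psi\phi}$ almost everywhere, so $f_{\psi\phi}$ is sesquilinear in $(\psi,\phi)$ up to null sets. Taking $\eta=1$ on the $m$-support of $\phi$ gives $b(\psi,\phi)=\int_If_{\psi\phi}\,dm$.

Give $\mathcal H^\infty$ the norm $\sup_m\|\psi_m\|$. It is then a subspace of the separable space $C(\bar I,L^2(N_0))$. So it has a countable dense subset $E$, which we may take to be a vector space over $\mathbb Q(i)$. On $E$, sesquilinearity consists of countably many identities. They all hold for $m$ outside a single null set $Z$.

For $m\notin Z$, the bound in (2) shows that $f_{\psi\phi}(m)$, for $\psi,\phi\in E$, is a well-defined bounded form in the vectors $\psi_m,\phi_m$. These vectors are dense in $\mathcal H_m$. Extending by continuity and applying the Riesz theorem gives
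$$f_{\psi\phi}(m)=(\psi_m|S_m\phi_m),\qquad\|S_m\|\le c .$$
Set $S_m=0$ for $m\in Z$. Then (1) holds on $E$. It extends to $\mathcal H^\infty$ by approximation: the left side converges by (i), and the integrand on the right converges uniformly. ∎

The rescaling is the familiar device that turns the arithmetic–geometric mean inequality into the Cauchy–Schwarz inequality, applied at each mass separately. The countable set is the usual way of handling null sets in reduction theory. The proof in [FR] needs such a step too and leaves it implicit.

**Uniqueness.** Let $(S_m)$ satisfy (iii). Replacing $\phi$ by $\eta\phi$ in (1) shows that $(\psi_m|S_m\phi_m)=f_{\psi\phi}(m)$ almost everywhere. Letting $\psi,\phi$ run through $E$, we see that $S_m$ is unique for almost every $m$.

Since $b$ is Hermitian, $(S_m^*)$ also satisfies (iii), so $S_m=S_m^*$ almost everywhere. The restriction of $(S_m)$ to a subinterval satisfies (iii) for the families supported there. So, up to a null set, $S_m$ does not depend on the interval.

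Call $(S_m)$ *continuous* if all the functions $m\mapsto(\psi_m|S_m\phi_m)$ are continuous. Among continuous choices, uniqueness, self-adjointness and independence of the interval hold for every $m$, because continuous functions that agree almost everywhere are equal.

## 3. The flux identity

Let $\Omega=[t_0,t_1]\times N$. For smooth, spatially compact $\chi,\chi'$, the divergence theorem gives Green's formula
$$\int_\Omega\big(\prec\chi|\mathcal D\chi'\succ-\prec\mathcal D\chi|\chi'\succ\big)=i\langle\chi,\chi'\rangle_{t_1}-i\langle\chi,\chi'\rangle_{t_0}. \tag{3}$$

We apply it after a Fourier transform in the mass. The dual variable $s$ is the proper time of Fock [F] and Stueckelberg. Boundary terms of $b$ have been computed in particular geometries in [FRö, DFMR, FK]. The point here is that, on any slab, the boundary terms are nonnegative quantities with a universal bound.

**Lemma 3.** *For any family $\psi$, put*
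$$\Psi_s=\int_Ie^{ims}\psi_m\,dm,\qquad Q(t)=\int_0^\infty|\Psi_s|_t^2\,ds .$$
*Then $0\le Q(t)\le\|\psi\|^2$, and*
$$\int_\Omega\prec\mathfrak p\psi|\mathfrak p\psi\succ\;=\;Q(t_1)-Q(t_0). \tag{4}$$

*Proof.* By Plancherel's theorem,
$$\int_{\mathbb R}|\Psi_s|_t^2\,ds=2\pi\int_I|\psi_m|_t^2\,dm=\|\psi\|^2,$$
which gives the bounds on $Q$. Since $\mathcal D\Psi_s=-i\partial_s\Psi_s$, formula (3) with $\chi=\chi'=\Psi_s$ reads
$$-\frac{d}{ds}\int_\Omega\prec\Psi_s|\Psi_s\succ\;=\;|\Psi_s|_{t_1}^2-|\Psi_s|_{t_0}^2 .$$
Integrate over $0<s<\infty$ and use $\Psi_0=\mathfrak p\psi$. There is no contribution from $s=\infty$. Indeed, on $\Omega$ all the $\Psi_s$ are supported in one compact set, and an integration by parts in $m$ shows that they are uniformly $O(1/s)$. ∎

*Proof of Theorem 2.* Let $t_0\to-\infty$ and $t_1\to+\infty$ in (4). This gives $|b(\psi,\psi)|\le\|\psi\|^2$. Since $b$ is Hermitian, polarization gives $|b(\psi,\phi)|\le\|\psi\|\|\phi\|$. The remaining assertions follow from Theorem 1. ∎

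## 4. The two examples

In this section $\mathcal H^\infty$ is the space of **all** families. The results then hold on every smaller domain as well.

In both examples the metric has the form $dt^2-g_t$. Spinors have two blocks, and $\prec\chi|\chi'\succ=\chi^\dagger\beta\chi'$ with $\beta=\operatorname{diag}(1,-1)$. By the Cauchy–Schwarz inequality, $b$ is defined as soon as
$$\int_{\mathbb R}|\mathfrak p\psi|_t^2\,dt<\infty\qquad\text{for every family }\psi. \tag{5}$$

### 4.1 De Sitter space-time

Here $M=\mathbb R\times S^3$, with metric $dt^2-R(t)^2g_{S^3}$ and $R(t)=\cosh t$, and $\mathcal B=0$. Let $D$ be the Dirac operator of $S^3$. Let $K=L^2(S^3,SS^3)^2$, with norm $|\cdot|$. For $u_m(t)=R(t)^{3/2}\psi_m(t,\cdot)\in K$ we have $|u_m(t)|=|\psi_m|_t$, and the Dirac equation reads
$$i\partial_tu_m=m\beta u_m-\frac1{R(t)}\begin{pmatrix}0&D\\D&0\end{pmatrix}u_m. \tag{6}$$

**Theorem 4** (extending [FR, Theorem 6.1]). *The strong mass oscillation property holds on every bounded interval $I$, with $c=1$. The limits*
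$$W_m^\pm u_m(0)=\lim_{t\to\pm\infty}e^{imt\beta}u_m(t)$$
*define isometries $W^\pm_m:K\to K$. On Cauchy data at $t=0$, a continuous choice of signature operators is*
$$S_m=\tfrac12\sum_\pm (W_m^\pm)^*\beta\,W_m^\pm .$$

*Proof.* If $u_m$ solves (6), so does $Du_m$. Hence $|Du_m(t)|$ is conserved, and
$$\Big|\frac{d}{dt}\,e^{imt\beta}u_m(t)\Big|=\frac{|Du_m(0)|}{\cosh t}\le C(\psi)\,e^{-|t|}.$$
As in Cook's method [C], the limits $f_m^\pm=W_m^\pm u_m(0)$ therefore exist. They satisfy $|f_m^\pm|=|u_m(0)|$, so $W_m^\pm$ extends to an isometry of $K$. The convergence is uniform in $m$, so $f_m^\pm$ is continuous in $m$, and
$$u_m(t)=e^{-imt\beta}f_m^\pm+O(e^{-|t|})\qquad(t\to\pm\infty)$$
uniformly in $m$.

Let $F^\pm(s)=\int_Ie^{ims}f_m^\pm\,dm$, with blocks $F_1^\pm,F_2^\pm$. By Plancherel's theorem, $F^\pm\in L^2(\mathbb R,K)$. Multiplying the last display by $e^{ims}$ and integrating over $I$ gives
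$$R(t)^{3/2}\,\Psi_s(t,\cdot)=\begin{pmatrix}F_1^\pm(s-t)\\F_2^\pm(s+t)\end{pmatrix}+O(e^{-|t|}). \tag{7}$$
The error bound holds for each $s$ and, again by Plancherel, in $L^2(ds)$.

At $s=0$, formula (7) gives (5), so $b$ is defined. Taking the $L^2$-norm of (7) over $s>0$ gives
$$Q(+\infty)=\|F_1^+\|_{L^2}^2,\qquad Q(-\infty)=\|F_2^-\|_{L^2}^2 .$$
By (4) and $|f_m^+|=|f_m^-|$,
$$b(\psi,\psi)=2\pi\int_I\big(|f^+_{m,1}|^2-|f^-_{m,2}|^2\big)\,dm=\pi\sum_\pm\int_I\langle f_m^\pm,\beta f_m^\pm\rangle\,dm .$$
Polarization gives (1) with the stated $S_m$. Since $\|S_m\|\le1$, statement (i) follows. Continuity of $(S_m)$ follows from that of $f_m^\pm$. ∎

### 4.2 Ultrastatic space-times

Let $M=\mathbb R\times N$ with metric $dt^2-g_N$, where $N$ is complete and spin. Let $D$ be the Dirac operator of $N$ coupled to a smooth static magnetic potential. It is essentially self-adjoint on $C_0^\infty$ [Ch]. As in [FR, §5], the Dirac equation is
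$$i\partial_t\psi_m=H_m\psi_m,\qquad H_m=\begin{pmatrix}m&D\\D&-m\end{pmatrix}.$$

**Theorem 5** ([FR, Theorem 5.1], where $m>0$). *If $0\notin I$, the strong mass oscillation property holds, with the continuous choice*
$$S_m=\operatorname{sgn}(m)\operatorname{sgn}(H_m).$$
*The spectrum of $S_m$ is $\{\pm1\}$. For $m>0$, the eigenspaces are the solutions of positive and negative frequency.*

*Proof.* By the spectral theorem, we may take $D$ to be multiplication by a real function $\lambda$ on $L^2(X)$, where $X$ is a $\sigma$-finite measure space. We regard the Cauchy data as an element of $L^2(I\times X,\mathbb C^2)$ and first work at a fixed point of $X$, outside a null set.

There $H_m$ is a $2\times2$ matrix with eigenvalues $\pm\omega$, where $\omega=\sqrt{\lambda^2+m^2}$. Split $\psi_m(0)=v_m^++v_m^-$ into eigenvectors. Then
$$\mathfrak p\psi(t)=\sum_\pm\int_Ie^{\mp i\omega t}v_m^\pm\,dm .$$
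The map $m\mapsto\omega$ is injective on $I$, with $|d\omega/dm|=|m|/\omega$. The two summands have disjoint frequency supports. So for any constant matrix $\Gamma$, Plancherel's theorem gives
$$\int_{\mathbb R}(\mathfrak p\psi)^\dagger\,\Gamma\,\mathfrak p\psi\;dt=2\pi\sum_\pm\int_I\frac{\omega}{|m|}\,(v_m^\pm)^\dagger\,\Gamma\,v_m^\pm\,dm. \tag{8}$$

Take $\Gamma=1$ and integrate over $X$. The right side is at most
$$2\pi\int_I|m|^{-1}\,|\psi_m|_0\,|H_m\psi_m|_0\,dm<\infty .$$
This proves (5), and it justifies the use of Fubini's theorem in the next step.

Now take $\Gamma=\beta$. From $H_m\beta+\beta H_m=2m$ we get $(v_m^\pm)^\dagger\beta v_m^\pm=\pm(m/\omega)|v_m^\pm|^2$. Integrating (8) over $X$ gives
$$b(\psi,\psi)=\int_I\big(\psi_m\,\big|\operatorname{sgn}(m)\operatorname{sgn}(H_m)\psi_m\big)\,dm .$$
Polarization gives (1), and hence (i). The matrix $\operatorname{sgn}(H_m)=H_m/\omega$ has both eigenvalues $\pm1$ and is continuous in $m\neq0$. Continuity of $(S_m)$ follows by dominated convergence. ∎

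In particular, the constant 1 in Theorem 2 is sharp.

## Appendix. Continuity in the mass can fail

Nothing above depends on this appendix. The proof of continuity in [FR, Proposition 4.4] treats $(\psi_{m+\varepsilon})_{m}$ as an element of $\mathcal H^\infty$. However, $\psi_{m+\varepsilon}$ solves the equation with mass $m+\varepsilon$, not $m$. The gap cannot be closed in the stated generality.

**Proposition 6.** *Let $M$ be two-dimensional Minkowski space, let $m_0\in I$, and let $\mathcal B=m_0\cdot 1$. The strong mass oscillation property holds on the space of all families, but no choice of $(S_m)$ is continuous.*

*Proof.* The equation is the free Dirac equation with mass $\mu=m-m_0$. Take the spatial Fourier transform and use a chiral basis. Then
$$H_\mu=\begin{pmatrix}k&\mu\\\mu&-k\end{pmatrix},\qquad\prec\chi|\chi'\succ=\bar\chi_1\chi_2'+\bar\chi_2\chi_1' .$$
With $\omega=\sqrt{k^2+\mu^2}$ and a Schwartz function $g$ determined by the Cauchy data,
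$$\mathfrak p\psi(t,x)=\sum_\pm\iint e^{i(kx\mp\omega t)}\,\frac{\omega\pm H_\mu}{2\omega}\,g(k,\mu)\,dk\,d\mu .$$

Substitute $k+i\mu=(\xi+i\zeta)^2$. This map is two-to-one with Jacobian $4\omega$, and
$$\omega=\xi^2+\zeta^2,\qquad \omega+H_\mu=2\begin{pmatrix}\xi^2&\xi\zeta\\\xi\zeta&\zeta^2\end{pmatrix},\qquad \omega-H_\mu=2\begin{pmatrix}\zeta^2&-\xi\zeta\\-\xi\zeta&\xi^2\end{pmatrix}.$$
Interchange $\xi$ and $\zeta$ in the second summand, and put $y=t-x$, $z=t+x$. We obtain
$$\mathfrak p\psi=\sum_\pm\iint e^{\mp i(\xi^2y+\zeta^2z)}\begin{pmatrix}\xi\\\pm\zeta\end{pmatrix}G_\pm(\xi,\zeta)\,d\xi\,d\zeta$$
with scalar Schwartz functions $G_\pm$.

Write $\langle y\rangle=1+|y|$. Fresnel integrals are bounded, so
$$\Big|\int_0^\xi e^{\mp ir^2y}\,dr\Big|\le\min\big(|\xi|,\,C|y|^{-1/2}\big)\le C'\langle\xi\rangle\langle y\rangle^{-1/2}.$$
Integrating by parts once in each variable gives, for any Schwartz function $G$,
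$$\iint e^{\mp i(\xi^2y+\zeta^2z)}\,G\,d\xi\,d\zeta=O\big(\langle y\rangle^{-1/2}\langle z\rangle^{-1/2}\big).$$
A factor $\xi$ in the integrand gains a further $\langle y\rangle^{-1}$, because $\xi e^{\mp i\xi^2y}=\pm\frac{i}{2y}\partial_\xi e^{\mp i\xi^2y}$. Likewise a factor $\zeta$ gains $\langle z\rangle^{-1}$. Thus
$$|(\mathfrak p\psi)_1|\le C\langle y\rangle^{-3/2}\langle z\rangle^{-1/2},\qquad|(\mathfrak p\psi)_2|\le C\langle y\rangle^{-1/2}\langle z\rangle^{-3/2}.$$

It follows that $\prec\mathfrak p\psi|\mathfrak p\phi\succ=O(\langle y\rangle^{-2}\langle z\rangle^{-2})$, so $b$ is defined. By dominated convergence,
$$|\mathfrak p\psi|_t^2\le C\int_{\mathbb R}\langle y\rangle^{-3}\langle2t-y\rangle^{-1}\,dy\longrightarrow0\qquad(t\to\pm\infty).$$
Since $\mathcal D\mathfrak p=\mathfrak pT$, formula (3) now gives $b(T\psi,\phi)=b(\psi,T\phi)$. By Theorem 2, the strong mass oscillation property holds.

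Apply Theorem 5 and uniqueness on each side of $m_0$. This gives $S_m=\operatorname{sgn}(\mu)\operatorname{sgn}(H_\mu)$ for almost every $m$. As $\mu\to0^\pm$, these operators converge strongly to $\pm\operatorname{sgn}(H_0)$, which is nonzero. Choose $\psi$ with $(\psi_{m_0}|\operatorname{sgn}(H_0)\psi_{m_0})\ne0$. Then $(\psi_m|S_m\psi_m)$ agrees almost everywhere with a function that jumps at $m_0$, so it is not continuous. ∎
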